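\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\clsp}{\operatorname{\overline{span}}}
\renewcommand{\theenumi}{\alph{enumi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stacey's universal property for Exel systems]{Stacey's universal property for the $C^*$-algebras of Exel systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Huef and Raeburn proved that every relative Cuntz-Pimsner algebra of an Exel system, and in particular every Exel crossed product, is a Stacey crossed product of its core. We give a short proof of their full theorem which needs no uniqueness theorem. A single formula turns Stacey-covariant representations of the core into representations of Exel's bimodule, and this shows that the algebra already has Stacey's universal property.
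\end{abstract}

\maketitle

\section{Introduction}

An isometry $s$ can implement an endomorphism $\alpha$ of a $C^*$-algebra $A$ in more than one sense, and each sense leads to its own crossed product. Stacey \cite{S} asks that $\alpha(a)=sas^*$. His construction goes back to Cuntz's description of $\OO_n$ in terms of its UHF core \cite{C}, and it suits endomorphisms whose range is a corner.

Exel \cite{E} asks instead that $sa=\alpha(a)s$, and uses a transfer operator $L$ to prescribe $s^*as=L(a)$. His crossed product is a relative Cuntz-Pimsner algebra of a Hilbert bimodule $M_L$ \cite{BR,BRV}, and for certain unital systems he showed that it is also a Stacey crossed product of a larger algebra \cite[Theorem~6.5]{E2}. An Huef and Raeburn then proved the general result \cite[Theorem~4.1]{aHR}: every relative Cuntz-Pimsner algebra $B$ of $M_L$ is the Stacey crossed product of its core $C$ by an endomorphism $\Ad V$. They map the Stacey crossed product onto $B$, and obtain injectivity from a dual-invariant uniqueness theorem which rests on \cite{BKR} and \cite{ALNR}.

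Here we prove their theorem by going in the opposite direction. Write $(k_M,k_A)$ for the universal representation of $M_L$ in $B$. Each $k_M(m)V^*$ lies in $C$, so a Stacey-covariant representation $(\pi,W)$ of the core gives a map
\[
\psi(m):=\pi(k_M(m)V^*)W.
\]
Four one-line calculations show that $(\psi,\pi\circ k_A)$ satisfies the relations defining $B$, and that the resulting homomorphism of $B$ extends $\pi$. So there is no injectivity to prove, and we need to know nothing about the Stacey crossed product beyond its definition.

Sections~\ref{sec:exel} and~\ref{sec:stacey} set out the definitions and the standard facts that we use. In \S\ref{sec:main} we prove the theorem, deduce the version for Exel crossed products, and compare the argument with earlier ones.

\section{Exel systems}\label{sec:exel}

We use the following basic properties of multiplier algebras (see \cite[Chapter~2]{Lan}). A nondegenerate homomorphism $\sigma:A\to B$ extends to a unital homomorphism $\overline{\sigma}:M(A)\to M(B)$, and a multiplier of $B$ is determined by its products with $\sigma(A)$ on either side. Since $M(B)$ is strictly complete, a bounded net $\{x_\lambda\}$ in $B$ has a strict limit in $M(B)$ provided $\{\sigma(a)x_\lambda\}$ and $\{x_\lambda\sigma(a)\}$ converge in norm for every $a\in A$. A nondegenerate inclusion $C\subset B$ identifies $M(C)$ with $\{x\in M(B):xC\cup Cx\subset C\}$. We call an endomorphism $\alpha$ of $A$ \emph{extendible} when it is the restriction of a strictly continuous endomorphism $\overline{\alpha}$ of $M(A)$.

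As in \cite{aHR}, an \emph{Exel system} $(A,\alpha,L)$ consists of a $C^*$-algebra $A$, an extendible endomorphism $\alpha$, and a positive linear map $L:A\to A$ having a unital positive extension $\overline{L}$ to $M(A)$ with $L(\alpha(a)x)=a\overline{L}(x)$ for $a\in A$ and $x\in M(A)$. In particular,
\begin{equation}\label{transfer}
L(\alpha(a)b)=aL(b)\quad\text{and}\quad L(\alpha(a))=a\quad\text{for $a,b\in A$.}
\end{equation}
The right-Hilbert $A$--$A$ bimodule $M_L$ is the Hausdorff completion of $A$ for the inner product $L(a^*b)$. It comes with a linear map $q:A\to M_L$ which has dense range and satisfies
\[
a\cdot q(b)=q(ab),\qquad q(b)\cdot a=q(b\alpha(a)),\qquad \langle q(a),q(b)\rangle=L(a^*b).
\]
Positive maps are bounded, so $q$ is bounded. The left action is denoted by $\phi:A\to\LL(M_L)$. As in every Hilbert module, $m\cdot e_\lambda\to m$ for $m\in M_L$ and each approximate identity $\{e_\lambda\}$ of $A$.

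\subsection{Relative Cuntz-Pimsner algebras}
A linear map $\psi:M_L\to D$ and a homomorphism $\sigma:A\to D$ form a \emph{representation} of $M_L$ in a $C^*$-algebra $D$ if
\[
\psi(a\cdot m)=\sigma(a)\psi(m),\quad \psi(m\cdot a)=\psi(m)\sigma(a),\quad \psi(m)^*\psi(n)=\sigma(\langle m,n\rangle).
\]
Then $\psi$ is contractive, and there is a homomorphism $(\psi,\sigma)^{(1)}:\K(M_L)\to D$ sending the rank-one operator $\Theta_{m,n}$ to $\psi(m)\psi(n)^*$. Let $J$ be an ideal of $A$ with $\phi(J)\subset\K(M_L)$. The representation is \emph{coisometric on $J$} if $(\psi,\sigma)^{(1)}(\phi(a))=\sigma(a)$ for $a\in J$. The algebra $\OO(J,M_L)$ is generated by a universal such representation $(k_M,k_A)$ \cite[\S1]{FMR}. It has a \emph{gauge action} $\gamma$ of $\T$, for which $\gamma_z$ fixes $k_A(a)$ and multiplies $k_M(m)$ by $z$. The fixed-point algebra $\OO(J,M_L)^\gamma$ is the \emph{core}.

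Put $k_M^{\otimes i}(m_1\otimes_A\cdots\otimes_A m_i)=k_M(m_1)\cdots k_M(m_i)$, with $M_L^{\otimes 0}=A$ and $k_M^{\otimes 0}=k_A$. The products $k_M^{\otimes i}(m)k_M^{\otimes j}(n)^*$ span a dense subspace of $\OO(J,M_L)$ \cite[Lemma~2.4]{FR}. Averaging over $\gamma$ removes those with $i\neq j$, and $M_L\cdot A$ is dense in $M_L$, so we have the usual description of the core:
\begin{equation}\label{core}
\OO(J,M_L)^\gamma=\clsp\big\{k_M(m_1)\cdots k_M(m_i)\,k_A(a)\,k_M(n_i)^*\cdots k_M(n_1)^*\big\},
\end{equation}
where $i\geq0$, $a\in A$ and $m_r,n_r\in M_L$.

\subsection{Exel's crossed product}
A nondegenerate homomorphism $\sigma:A\to D$ and a multiplier $S\in M(D)$ are \emph{Toeplitz covariant} if
\[
S\sigma(a)=\sigma(\alpha(a))S\quad\text{and}\quad S^*\sigma(a)S=\sigma(L(a))\quad\text{for $a\in A$.}
\]
Such a pair gives a representation $(\psi_S,\sigma)$ of $M_L$ with $\psi_S(q(a))=\sigma(a)S$. Let $K_\alpha:=\overline{A\alpha(A)A}\cap\phi^{-1}(\K(M_L))$. The \emph{Exel crossed product} $A\rtimes_{\alpha,L}\N$ of \cite{E,BRV} is generated by $j(A)\cup j(A)t$, where $(j,t)$ is universal among the Toeplitz-covariant pairs for which $(\psi_S,\sigma)$ is coisometric on $K_\alpha$. Its dual action $\hat\alpha$ fixes $j(A)$ and multiplies $t$ by $z$.

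\section{Stacey crossed products}\label{sec:stacey}

Let $\beta$ be an endomorphism of a $C^*$-algebra $C$. A nondegenerate homomorphism $\pi:C\to D$ and an isometry $W\in M(D)$ form a \emph{Stacey-covariant representation} of $(C,\beta)$ if $\pi(\beta(c))=W\pi(c)W^*$ for $c\in C$. Since $W^*W=1$, we then also have
\begin{equation}\label{stacey}
W\pi(c)=\pi(\beta(c))W\quad\text{and}\quad W^*\pi(\beta(c))W=\pi(c).
\end{equation}
The \emph{Stacey crossed product} $C\times_\beta\N$ of \cite{S} carries a Stacey-covariant representation $(i_C,v)$ with the following universal property: for each $(\pi,W)$ as above, exactly one nondegenerate homomorphism $\pi\times W:C\times_\beta\N\to D$ takes $i_C(c)$ to $\pi(c)$ for all $c$ and takes $v$ to $W$.

\section{The crossed product of the core}\label{sec:main}

The following is \cite[Theorem~4.1]{aHR}.

\begin{thm}[an Huef and Raeburn]\label{main}
Let $(A,\alpha,L)$ be an Exel system and $J$ an ideal of $A$ with $\phi(J)\subset\K(M_L)$. Write $B:=\OO(J,M_L)$ and $C:=B^\gamma$.
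\begin{enumerate}
\item Exactly one $V\in M(B)$ satisfies $k_A(a)V=k_M(q(a))$ for all $a\in A$, and $V$ is an isometry.
\item The formula $\alpha'(c):=VcV^*$ defines an injective, extendible endomorphism of $C$, with $\overline{\alpha'}(1)=VV^*$ and $\alpha'(C)=\overline{\alpha'}(1)C\overline{\alpha'}(1)$. For $a,b\in A$ and $m,n\in M_L^{\otimes i}$,
\begin{multline}\label{formula}
\alpha'\big(k_M^{\otimes i}(a\cdot m)k_M^{\otimes i}(b\cdot n)^*\big)\\
=k_M^{\otimes(i+1)}(q(\alpha(a))\otimes_Am)\,k_M^{\otimes(i+1)}(q(\alpha(b))\otimes_An)^*.
\end{multline}
\item The pair $(\id,V)$ is a Stacey-covariant representation of $(C,\alpha')$ in $B$, and $\id\times V:C\times_{\alpha'}\N\to B$ is an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $\{e_\lambda\}$ be an approximate identity for $A$. For $a\in A$, both $e_\lambda\cdot q(a)=q(e_\lambda a)$ and $q(a)\cdot e_\lambda$ converge to $q(a)$. Since $k_A(A)$ and $k_M(q(A))$ generate $B$, it follows that $\{k_A(e_\lambda)\}$ is an approximate identity for $B$. Thus $k_A$ and the inclusion $C\subset B$ are nondegenerate, and there is at most one $V$.

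Multiplying the bounded net $\{k_M(q(e_\lambda))\}$ by $k_A(a)$ on the left and on the right gives the norm-convergent nets $\{k_M(q(ae_\lambda))\}$ and $\{k_M(q(e_\lambda\alpha(a)))\}$. So it has a strict limit $V\in M(B)$, and
\begin{equation}\label{V}
k_A(a)V=k_M(q(a)),\qquad Vk_A(a)=k_M(q(\alpha(a))).
\end{equation}
The second equation and \eqref{transfer} give
\[
k_A(a)^*V^*Vk_A(b)=k_A(L(\alpha(a^*b)))=k_A(a)^*k_A(b),
\]
and hence $V^*V=1$.

\smallskip
(b) Applying $\gamma_z$ to \eqref{V} shows that $\overline{\gamma}_z(V)=zV$. Therefore
\begin{equation}\label{degree}
VCV^*\subset C,\qquad V^*CV\subset C,\qquad k_M(M_L)V^*\subset C.
\end{equation}
As $V$ is an isometry, $\alpha'$ is an injective endomorphism of $C$. With $p:=VV^*$ we have $pCp=V(V^*CV)V^*\subset VCV^*\subset pCp$, so its range is $pCp$. By \eqref{V}, $Vk_M^{\otimes i}(a\cdot m)=k_M(q(\alpha(a)))k_M^{\otimes i}(m)$, and this gives \eqref{formula}.

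A multiplier of $B$ multiplies $C$ into itself on both sides exactly when it is fixed by every $\overline{\gamma}_z$. So $\Ad V$ restricts to an endomorphism of $M(C)$, which extends $\alpha'$ and sends $1$ to $p$. It is strictly continuous: for $c\in C$ the element $d:=(V^*cc^*V)^{1/2}$ belongs to $C$, and the $C^*$-identity gives $\|VxV^*c\|=\|xd\|$ and $\|c^*VxV^*\|=\|dx\|$ for $x\in M(C)$.

\smallskip
(c) The pair $(\id,V)$ is Stacey covariant by the definition of $\alpha'$. We show that it is universal. Let $(\pi,W)$ be a Stacey-covariant representation of $(C,\alpha')$ in $D$. Using \eqref{degree}, we define
\[
\sigma:=\pi\circ k_A\quad\text{and}\quad\psi(m):=\pi(k_M(m)V^*)W\quad\text{for $m\in M_L$.}
\]
Let $a\in A$, $c\in C$ and $m,n\in M_L$, and abbreviate $x=k_M(m)$, $y=k_M(n)$. Stacey covariance, \eqref{stacey} and $V^*V=1$ give
\begin{align}
\sigma(a)\psi(m)&=\pi(k_A(a)xV^*)W=\psi(a\cdot m),\notag\\
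\psi(m)\sigma(a)&=\pi(xV^*)\pi(Vk_A(a)V^*)W=\psi(m\cdot a),\notag\\
\psi(m)^*\psi(n)&=W^*\pi(Vx^*yV^*)W=\pi(x^*y)=\sigma(\langle m,n\rangle),\notag\\
\psi(m)\pi(c)\psi(n)^*&=\pi(xV^*)\pi(VcV^*)\pi(Vy^*)=\pi(xcy^*).\label{key}
\end{align}
The first three lines say that $(\psi,\sigma)$ is a representation of $M_L$. Taking $c=k_A(a)$ in \eqref{key} shows that $(\psi,\sigma)^{(1)}$ and $\pi\circ(k_M,k_A)^{(1)}$ agree on the operators $\Theta_{m\cdot a,n}$, and hence on $\K(M_L)$. So $(\psi,\sigma)$ is coisometric on $J$ because $(k_M,k_A)$ is, and there is a homomorphism $\rho:B\to D$ with $\rho\circ k_M=\psi$ and $\rho\circ k_A=\sigma$.

The maps $\rho$ and $\pi$ agree on $k_A(A)$. If they agree at $c\in C$, then by \eqref{key} they agree at $k_M(m)ck_M(n)^*$. Thus \eqref{core} implies that $\rho|_C=\pi$. In particular $\rho$ is nondegenerate, and so is $\sigma=\rho\circ k_A$. By \eqref{V} and \eqref{stacey},
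\[
\overline{\rho}(V)\sigma(a)=\psi(q(\alpha(a)))=\pi(Vk_A(a)V^*)W=W\sigma(a),
\]
so $\overline{\rho}(V)=W$. The conditions $\rho|_C=\pi$ and $\overline{\rho}(V)=W$ determine $\rho$, because $k_A(A)\cup k_A(A)V$ generates $B$.

Thus $(\id,V)$ has the universal property of $(i_C,v)$. By uniqueness on each side, the homomorphism $\rho$ associated to $(\pi,W)=(i_C,v)$ is an inverse for $\id\times V$.
\end{proof}

\begin{remark}
The only properties of $(A,\alpha,L)$ used above are the positivity of $L$ and \eqref{transfer}. So the theorem holds whether or not $\alpha$ is extendible.
\end{remark}

\subsection{Exel crossed products}
Taking $J=K_\alpha$ gives \cite[Corollary~4.2]{aHR}.

\begin{cor}
Let $(A,\alpha,L)$ be an Exel system, and put $F:=(A\rtimes_{\alpha,L}\N)^{\hat\alpha}$. Then $\beta:=\Ad t|_F$ is an injective, extendible endomorphism of $F$ with $\overline{\beta}(1)=tt^*$ and range $tt^*Ftt^*$, and
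\[
\beta\big(j(a)t^it^{*i}j(b)\big)=j(\alpha(a))t^{i+1}t^{*(i+1)}j(\alpha(b))\quad\text{for $a,b\in A$ and $i\in\N$.}
\]
The pair $(\id,t)$ is Stacey covariant, and $\id\times t:F\times_\beta\N\to A\rtimes_{\alpha,L}\N$ is an isomorphism.
\end{cor}

\begin{proof}
Take $J=K_\alpha$. Equation~\eqref{V} gives $Vk_A(a)=k_A(\alpha(a))V$ and $V^*k_A(a^*b)V=k_A(L(a^*b))$, so $(k_A,V)$ is Toeplitz covariant, and $\psi_V=k_M$. The universal properties of $\OO(K_\alpha,M_L)$ and $A\rtimes_{\alpha,L}\N$ now give mutually inverse homomorphisms which match $k_A(a)$ with $j(a)$ and $k_A(a)V$ with $j(a)t$. (This is the isomorphism of \cite[Theorem~4.1]{BRV}.) They match $V$ with $t$ and $\gamma$ with $\hat\alpha$, so Theorem~\ref{main} applies. The formula for $\beta$ follows from $tj(a)=j(\alpha(a))t$ and its adjoint.
\end{proof}

\subsection{Connections with earlier arguments}
The construction of $V$ as a strict limit is that of an Huef and Raeburn, who credit it to Fowler \cite[\S3]{F}. We have shortened it by testing against $k_A(A)$ rather than against a spanning family for $B$. The nondegeneracy of $k_A$, proved at the start of (a), is \cite[Corollary~3.5]{BRV}. In \cite{aHR} the inclusions $VCV^*\subset C$ and $V^*CV\subset C$ are checked on spanning elements. Our degree count, and the factorisation $x=(xV^*)V$ behind the definition of $\psi$, have algebraic counterparts in the recognition lemma for unital $\Z$-graded rings of Ara, Gonz\'alez-Barroso, Goodearl and Pardo \cite[Lemma~2.4]{AGGP}.

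The idea of rebuilding a Cuntz-Pimsner algebra over its core is in Pimsner's paper \cite[\S2]{Pim}. Abadie, Eilers and Exel proved that a $C^*$-algebra with a circle action is the crossed product of the fixed-point algebra by the first spectral subspace whenever these two generate it \cite[Theorem~3.1]{AEE}; see \cite[Theorem~2.18]{MeS} for relative Cuntz-Pimsner algebras. Once $V$ is available this offers another route to (c), in which one still has to identify the crossed product by the Hilbert bimodule $CV$ with Stacey's. Kwa\'sniewski \cite{Kwa} uses such bimodule crossed products to study corner interactions and the algebras of finite graphs.

The main simplification here is the proof of (c). Identity~\eqref{key} both transfers the Cuntz-Pimsner relation and shows that $\rho$ extends $\pi$. It takes the place of the uniqueness theorem \cite[Proposition~3.1]{aHR}, and hence of the dual action on the Stacey crossed product, the faithfulness criterion \cite[Lemma~2.2]{BKR}, and the analysis of the fixed-point algebra in the proof of \cite[Lemma~1.5]{ALNR}. The structure theorem of \cite{AEE} is not needed either.

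\end{document}
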